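\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\P{\mathbf P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Point processes with pair interaction]{Functional description of quasi-invariant point processes with pair interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a determinantal process with a real projection kernel on a locally compact space has a pair interaction, then in a suitable coordinate the interaction is logarithmic and the kernel is of de Branges type. In the other direction, the non-deterministic ergodic log-gases on the line at $\beta=2$, not assumed to be determinantal, are exactly the non-deterministic determinantal processes of de Branges spaces. On an open subset of the circle this equivalence holds precisely when the boundary is countable.
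\end{abstract}
\maketitle

\section{Introduction}

G. Olshanski \cite{Ol} asked how the quasi-invariance of a determinantal measure can be read off from its kernel. For projection kernels on the line, A. Bufetov \cite{Bu1} derived quasi-invariance from a growth condition and the \textit{division property} of the range $H$: if $f\in H$ vanishes at $p$, then $f/(\cdot-p)\in H$. R. Romanov \cite[Theorem 1.1]{Ro} showed that a real locally trace class kernel with this property has the form $\Phi(x)K_E(x,y)\Phi(y)$, where $K_E$ is the reproducing kernel of a de Branges space $\cH(E)$. That theorem takes three things as given: the process is determinantal, the phase space has a distinguished real coordinate, and $H$ admits division in that coordinate. We consider the following question.

\medskip
\textit{Can the de Branges structure be recovered from the form of the Radon--Nikodym derivatives?}
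\medskip

Let $\Omega$ be a locally compact second countable space with a Radon measure $\mu$, and let $\P$ be a simple point process on $\Omega$. For a compact set $B$, let $\cF^B$ be the $\sigma$-algebra generated by $X\setminus B$, where $X$ is the configuration. Let $\cE_B$ be generated by $\cF^B$ and $\#_B=\#(X\cap B)$. The process is \textit{rigid} if each $\#_B$ is $\cF^B$-measurable mod $0$, and \textit{ergodic} if $\cE=\bigcap_B\cE_B$ is trivial. In the discrete case $\cE$ consists of the events invariant under finite permutations.

Let $u\ge0$ be a symmetric Borel function on $\Omega^2$ vanishing exactly on the diagonal. We say that $\P$ has the \textit{pair interaction} $u$ if for every compact $B$ the law of $X\cap B=\{t_1,\dots,t_N\}$ given $\cE_B$ is a.s.
\begin{equation}\label{ens}
Z^{-1}\prod_{i<j}u(t_i,t_j)\prod_i d\nu(t_i),
\end{equation}
where $d\nu=w\,d\mu$ and $w>0$ depends on $B$ and $X\setminus B$ only. Such a process is quasi-invariant under every automorphism $g$ supported in $B$ that preserves the class of $\mu$, and
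\[
\frac{d\P\circ g}{d\P}(X)=\prod_{i<j}\frac{u(gt_i,gt_j)}{u(t_i,t_j)}\prod_i\frac{d\nu\circ g}{d\nu}(t_i).
\]
For a holomorphic map $\Theta\colon\D\to\D$, let $\cH(\Theta)$ be the Hilbert space with the reproducing kernel
\[
k_\Theta(x,y)=\frac{1-\Theta(x)\overline{\Theta(y)}}{1-x\bar y}.
\]
Values on the unit circle $\T$ are understood as radial limits. The first theorem assumes neither a coordinate nor the division property.

\begin{theorem}\label{pair}
Let $K$ be a real locally trace class orthogonal projection in $L^2(\Omega,\mu)$ with $\rank K\ge2$ and $\rank(1-K)=\infty$. Suppose that the determinantal process $\P_K$ has a pair interaction $u$. Then $\P_K$ is rigid, and there are a Borel map $z\colon\Omega\to\T$, functions $a>0$ and $\Phi\neq0$ on $\Omega$, and a holomorphic map $\Theta\colon\D\to\D$ such that almost everywhere
\begin{align}
u(s,t)&=a(s)\,a(t)\,|z(s)-z(t)|^2,\label{ulog}\\
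K(s,t)&=\Phi(s)\,k_\Theta(z(s),z(t))\,\overline{\Phi(t)}.\label{Kform}
\end{align}
The map $F\mapsto\Phi\cdot F\circ z$ is an isometry of $\cH(\Theta)$ onto $\Ran K$.
\end{theorem}

The second theorem does not assume that the process is determinantal. The law \eqref{ens} with $u=|s-t|^2$ and an arbitrary finite weight $\nu$ is an \textit{orthogonal polynomial ensemble} (OPE). A process on an open subset of $\R$ or $\T$ is a \textit{log-gas} if its law in each compact $B$ given $\cE_B$ is a.s. an OPE. Here no reference measure is fixed, and the weight may depend on $X\setminus B$ and $\#_B$ in any way. A process is \textit{deterministic} if it is concentrated on one configuration.

\begin{theorem}\label{line}
For a non-deterministic point process $\P$ on $\R$ the following are equivalent.

(a) $\P$ is an ergodic log-gas.

(b) There are an Hermite--Biehler function $E$ without real zeroes and a measure $\sigma$ on $\R$ such that $\cH(E)$ lies isometrically in $L^2(\sigma)$ and $\P$ is the determinantal process with kernel $K_E$ with respect to $\sigma$.

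In this case $\P$ is rigid and has the pair interaction $(s-t)^2$ with respect to $\sigma$. Every log-gas on $\R$ is a mixture of such processes and deterministic ones.
\end{theorem}

Theorem \ref{line} is a particular case of a result in which the particles may accumulate at a closed subset of $\T$. For a nonempty open set $\Omega\subset\T$, let $\mathcal S(\Omega)$ consist of the holomorphic maps $\Theta\colon\D\to\D$ that extend holomorphically across $\Omega$ with $|\Theta|=1$ on $\Omega$. Suppose that $\Theta\in\mathcal S(\Omega)$ and that $\sigma$ is a measure on $\Omega$ for which restriction to $\Omega$ is an isometry of $\cH(\Theta)$ into $L^2(\sigma)$. Then $k_\Theta$ is a projection kernel in $L^2(\sigma)$, and we call its determinantal process a \textit{de Branges process on} $\Omega$.

\begin{theorem}\label{open}
A non-deterministic point process on a nonempty open set $\Omega\subset\T$ is an ergodic log-gas if and only if it is a rigid de Branges process. All de Branges processes on $\Omega$ are rigid if and only if $\partial\Omega$ is at most countable.
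\end{theorem}

We add some comments.

(i) By \cite{Ro}, the processes with the division property are of type (b). So they satisfy the hypothesis (a), and also the hypotheses of theorem \ref{pair} when its rank conditions hold. The theorems show that the de Branges form is forced by these probabilistic hypotheses. For continuous interactions on the line they give a complete list, see corollary \ref{cont}.

(ii) The main content lies in theorem \ref{pair} and in the implication (a)$\Rightarrow$(b). The converse is due to Bufetov \cite{Bu2} under a growth condition, and rigidity for $d\sigma=|E|^{-2}dx$ is due to Bufetov and Shirai \cite{BS}. We prove both in the generality that the equivalences require.

(iii) For the particular weights of the sine-process, Kuijlaars and Mi\~na-D\'iaz \cite{KM} proved that the conditional ensembles converge to the sine-process. Assiotis \cite{As} characterized $\mathrm{Sine}_\beta$ among stationary Gibbs measures of finite energy. We assume nothing about the weights and no stationarity, but we treat only $\beta=2$. That limits of Christoffel--Darboux kernels lead to de Branges spaces is an idea of Lubinsky \cite{Lu}.

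(iv) In theorem \ref{pair}, none of the words ``pair'', ``real'' and ``projection'' can be omitted; see section 4. We do not describe processes with many-body interactions or with complex kernels. For uncountable $\partial\Omega$ we give no test for rigidity in terms of $\Theta$ and $\sigma$.

\subsection{Notations and basics.}
We fix increasing compact sets $B_n$ such that every compact subset of $\Omega$ lies in one of them. The measure $\mu$ may have atoms. A \textit{generic} point or tuple is one outside a suitable null set. A \textit{fixed point} of a process is a point that is occupied a.s. We write $e\otimes e$ for the operator $g\mapsto\langle g,e\rangle e$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

Conditioning \eqref{ens} on the set $Y$ of points lying in a given subset yields a law of the same form on the complement, with $\nu$ multiplied by $\prod_{y\in Y}u(\cdot,y)$.

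Correlation kernels are locally trace class operators with $0\le K\le1$. A projection kernel vanishing off the diagonal gives a deterministic process. We use the following facts.

(D1) \cite{HKPV} Let $K=\sum\lambda_je_j\otimes e_j$ be of trace class, with $e_j$ orthonormal. Choose independent Bernoulli variables $I_j$ with means $\lambda_j$, and then $\sum I_j$ points with density proportional to $|\det[e_j(t_i)]_{I_j=1}|^2$. The result has the law $\P_K$.

(D2) \cite[Theorem 3.8]{Ly} If $K\le K'$, then $\P_K$ and $\P_{K'}$ can be coupled so that $X\subset X'$.

(D3) \cite{BQS} Let $K^p(x,y)=K(x,y)-K(x,p)K(p,y)/K(p,p)$, and define $K^Y$ for finite $Y$ by iteration. For a relatively compact $W$, the process conditioned on $X\cap W=Y$ is determinantal on $W^c$ with the kernel
\begin{equation}\label{cond}
\chi_{W^c}K^Y(1-\chi_WK^Y)^{-1}\chi_{W^c}.
\end{equation}
As $W$ increases to $\Omega\setminus B$, the compressions of these kernels to $B$ form a martingale. It converges a.s. in trace norm to a kernel $K_B$ of the law of $X\cap B$ given $\cF^B$. The tail $\sigma$-algebra $\bigcap_B\cF^B$ is trivial.

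Put $K_n=K_{B_n}$, extended by zero. By (D3), $\E K_n=\chi_{B_n}K\chi_{B_n}$, and $\langle K_nf,g\rangle$ is a reverse martingale for compactly supported $f,g$. Hence $K_n\to K$ weakly a.s. If $K$ is a projection, the convergence is strong, since $\|K_nf\|^2\le\langle K_nf,f\rangle$. If $K$ is real, so is $K_B$.

Composing $\Theta$ with an automorphism of $\D$ multiplies $k_\Theta$ by a factor $\gamma(x)\overline{\gamma(y)}$, which can be absorbed in $\sigma$. We therefore assume $\Theta(0)=0$. Then $1\in\cH(\Theta)$ is a unit vector, so $\sigma$ is a probability measure.

Let $\varphi$ be the orthonormal polynomial of degree $N-1$ in $L^2(\T,\nu)$, and $\varphi^*$ the reversed polynomial. By the Christoffel--Darboux formula \cite[Theorem 2.2.7]{Si}, the projection onto polynomials of degree less than $N$ has the kernel
\begin{equation}\label{CD}
\varphi^*(x)\,k_\Theta(x,y)\,\overline{\varphi^*(y)},\qquad \Theta(x)=x\varphi(x)/\varphi^*(x).
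\end{equation}
Thus a nonempty OPE on $\T$ is a de Branges process, with a finite Blaschke product $\Theta$ and $\sigma=|\varphi^*|^2\nu$.

\subsection{Outline of the argument.}
An ergodic log-gas is the limit of its conditional laws, which are OPEs. A normal family argument shows that such a limit is determinantal with a kernel $k_\Theta$. A rank count then gives rigidity, and rigidity makes the kernel a projection.

In theorem \ref{pair} the conditional laws are determinantal and have the form \eqref{ens} at the same time. Either they always allow the empty configuration, or they force the presence of some particles. In the first case the range of $K$ turns out to be invariant under multiplication by the real functions $u(\cdot,o)$, which is impossible. In the second case $u$ is the square of a $2\times2$ determinant, up to one-body factors, and this determinant supplies the coordinate.

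\section{Proof of Theorems \ref{line} and \ref{open}}

The first two lemmas hold on any space $\Omega$.

\begin{lemma}\label{erg}
If $K$ is a projection, then $\P_K$ is ergodic.
\end{lemma}

\begin{proof}
Let $F$ be a function of $X\cap B$ with $|F|\le1$, and let $B\subset B_n$. Condition on $\cF^{B_n}$ and apply (D1) to $K_n$. Let $G(I)$ be the mean of $F$ given $I=(I_j)$. By (D2), switching $I_j$ from $0$ to $1$ adds one point with the law $|e_j|^2d\mu$, so it changes $G$ by at most $2\|\chi_Be_j\|^2$. Comparing $I$ with an independent copy, we see that the mean absolute deviation of $G$ is at most $4\sum\lambda_j(1-\lambda_j)\|\chi_Be_j\|^2$. Since $\#_{B_n}=\sum I_j$,
\begin{align*}
\E\bigl|\E(F|\cE_{B_n})-\E(F|\cF^{B_n})\bigr|&\le4\,\E\tr\chi_B(K_n-K_n^2)\chi_B\\
&\le4\bigl(\|K\chi_B\|_2^2-\|\chi_{B_n}K\chi_B\|_2^2\bigr),
\end{align*}
the last step by Jensen's inequality. The right-hand side tends to $0$. Tail triviality now gives $\E(F|\cE)=\E F$.
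\end{proof}

\begin{lemma}\label{rig}
Let $\P_K$ be ergodic. Suppose that its laws given $\cE_B$ have the form \eqref{ens} with $u=|z(s)-z(t)|^2$ for a Borel map $z\colon\Omega\to\T$ and with arbitrary weights. Then $\P_K$ is rigid and $K$ is a projection.
\end{lemma}

\begin{proof}
Condition on $\cF^B$. Let $f_1,\dots,f_m$ be an orthonormal basis of $\ker(1-K_B)$, and let $g_j$ be the orthonormal eigenfunctions of $K_B$ with eigenvalues $\lambda_j\in(0,1)$. We claim that there are at most four $g_j$.

Suppose that there are more. Take a generic $m$-tuple $Y$ with $d(Y)=\det[f_i(y_l)]\ne0$. Let $g_j^Y$ be $g_j$ minus the combination of the $f_i$ that agrees with $g_j$ on $Y$, and put
\[
L(s,t)=\sum_j\frac{\lambda_j}{1-\lambda_j}\,g_j^Y(s)\overline{g_j^Y(t)}.
\]
By (D1) and the Cauchy--Binet formula, the density of $(Y,t_1,\dots,t_k)$ is proportional to $|d(Y)|^2\det[L(t_i,t_l)]$. For $k=2$ the hypothesis gives a function $w$ such that a.e.
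\[
|L(s,t)|^2=L(s,s)L(t,t)-w(s)w(t)\bigl(2-z(s)\overline{z(t)}-\overline{z(s)}z(t)\bigr).
\]
So the matrix $[\,|L(t_i,t_l)|^2]_{i,l\le5}$ has rank at most $4$ a.e. But the $g_j^Y$ are linearly independent, so $[L(t_i,t_l)]_{i,l\le5}$ is positive definite on a set of positive measure. By Schur's product theorem, so is its entrywise product with its conjugate. This contradiction proves the claim.

Thus $\xi_B=\#_B-\E(\#_B|\cF^B)$ satisfies $|\xi_B|\le4$. For $B_n\supset B$ the variable $\xi_{B_n}$ is $\cE_{B_n}$-measurable and $\xi_{B_n}-\xi_B$ is $\cF^B$-measurable. Hence
\[
\E\xi_B^2=\E\,\xi_{B_n}\xi_B\le4\,\E\bigl|\E(\xi_B|\cE_{B_n})\bigr|\longrightarrow0
\]
by ergodicity. This is rigidity.

That rigidity forces a projection goes back to \cite{GK}; here is a proof. If $K\ne K^2$, the spectral theorem gives $v\neq0$ with $0\le K_\pm\le1$, where $K_\pm=K\pm v\otimes v$. Determinants are affine in rank one perturbations, so $2\P_K=\P_{K_+}+\P_{K_-}$. In the coupling (D2) the set $X_+\setminus X_-$ has $2\|v\|^2$ points on average. So for some $n$, with positive probability, it is nonempty and lies in $B_n$. This is impossible, because for both $X_+$ and $X_-$ the number $\#_{B_n}$ is a.s. the same function of the configuration outside $B_n$.
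\end{proof}

For the rest of this section $\Omega$ is an open subset of $\T$.

\begin{proposition}\label{lim}
Let $\P_n$ be OPEs on $\T$ whose restrictions to $\Omega$ converge weakly to a non-deterministic process $\P$ without fixed points. Then there are $\Theta\in\mathcal S(\Omega)$ and a finite measure $\sigma$ on $\Omega$ such that $k_\Theta$ defines an operator $0\le K\le1$ in $L^2(\sigma)$ and $\P=\P_K$. If $K$ is a projection, then $\P$ is a de Branges process.
\end{proposition}

\begin{proof}
Represent $\P_n$ by $(\Theta_n,\sigma_n)$ as in \eqref{CD}, and write $k_n=k_{\Theta_n}$. Passing to a subsequence, let $\Theta_n\to\Theta$ locally uniformly in $\D$, and let $\sigma_n$ converge weakly on $\T$. Let $\sigma$ be the restriction of the limit to $\Omega$.

\textit{The zeroes of $\Theta_n$ do not accumulate in $\Omega$.} Suppose that zeroes $\alpha_n$ tend to $p\in\Omega$ along a subsequence. The functions $h_n=\sqrt{1-|\alpha_n|^2}/(1-\bar\alpha_nx)$ are unit vectors of $\cH(\Theta_n)$. They tend to $0$ uniformly off any closed arc $J\subset\Omega$ centred at $p$. Hence $\|\chi_Jh_n\|\to1$ in $L^2(\sigma_n)$, and
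\[
\P_n(\#_J=0)=\det(1-\chi_Jk_n\chi_J)\to0.
\]
So $\P(\#_J=0)=0$ for every such $J$, and $p$ is a fixed point, contrary to the assumption.

\textit{The sums $s_n=\sum(1-|\alpha|^2)$ over the zeroes of $\Theta_n$ are bounded.} Otherwise $s_n\to\infty$ along a subsequence, and $\Theta=0$. For $y\in\D$ the identity $k_n(y,y)=\int|k_n(x,y)|^2d\sigma_n(x)$ then shows that the Poisson integral of $\lim\sigma_n$ is identically $1$. Thus $\lim\sigma_n$ is the normalized Lebesgue measure. On $\T$,
\[
k_n(x,x)=\sum\frac{1-|\alpha|^2}{|x-\alpha|^2}\ge\frac{s_n}4,
\]
so the mean of $\#_J$ under $\P_n$ tends to infinity for a closed arc $J\subset\Omega$. By (D1) the variance is at most the mean. This contradicts the tightness of $\#_J$.

For $|x|\geq 1$ we have
\[
|\Theta_n(x)|^2=\prod\Bigl(1+\frac{(1-|\alpha|^2)(|x|^2-1)}{|1-\bar\alpha x|^2}\Bigr).
\]
By the two assertions above, the $\Theta_n$ are uniformly bounded in a complex neighbourhood of any compact $B\subset\Omega$ for large $n$. By Vitali's theorem $\Theta\in\mathcal S(\Omega)$ and $k_n\to k_\Theta$ uniformly on $B\times B$. Testing on continuous functions with compact support gives $0\le K\le1$. By Hadamard's inequality we may pass to the limit in the Fredholm series for the Laplace functionals of $\P_n$. Hence $\P=\P_K$.

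Let $K$ be a projection. Then $\int|k_\Theta(x,y)|^2d\sigma(y)=k_\Theta(x,x)$ for $\sigma$-a.e. $x$. There are two such points $x,x'$ with $\Theta(x)\neq\Theta(x')$, for otherwise $K$ would vanish off the diagonal. The same identity holds for $(k_n,\sigma_n)$. Therefore
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\int_{\T\setminus B_l}\bigl(|k_n(x,y)|^2+|k_n(x',y)|^2\bigr)d\sigma_n(y)=0.
\]
The integrand is at least $|\Theta_n(x)-\Theta_n(x')|^2/8$. So $\sigma_n(\T\setminus B_l)$ is small for large $l$ and all large $n$. For $y,y'\in\D$ we can now pass to the limit in
\[
\int k_n(\cdot,y)\overline{k_n(\cdot,y')}\,d\sigma_n=k_n(y',y),
\]
whose integrand is uniformly bounded. The functions $k_\Theta(\cdot,y)$ span $\cH(\Theta)$, so the restriction to $\Omega$ is isometric.
\end{proof}

Now let $\P$ be a non-deterministic ergodic log-gas. By reverse martingale convergence, for a.e. $X$ its laws in $B_n$ given $\cE_{B_n}$ converge weakly to $\P$. An OPE has a fixed point only if the support of its weight is fully occupied, and then it is deterministic. So a fixed point of $\P$ would make these conditional laws deterministic for large $n$, and with them $\P$. Thus proposition \ref{lim} applies, and $\P=\P_K$. By lemma \ref{rig}, $\P$ is rigid and $K$ is a projection. Hence $\P$ is a rigid de Branges process.

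The next lemma gives the converse. Its first step, the stability of integrable kernels under conditioning, is known; see \cite{Bu1,CG}.

\begin{lemma}\label{conv}
A rigid non-deterministic de Branges process is an ergodic log-gas, and the weights can be taken equivalent to $\chi_B\sigma$.
\end{lemma}

\begin{proof}
Ergodicity is lemma \ref{erg}. For all $x,y\in\Omega$,
\[
(x-y)K(x,y)=\alpha(x)\cdot\beta(y),\qquad \alpha=(1,\Theta),\quad\beta(y)=(-y,\,y\overline{\Theta(y)}).
\]
The kernel $K^p$ satisfies the same identity with
\[
\alpha-\frac{K(\cdot,p)}{K(p,p)}\alpha(p)\quad\text{and}\quad\beta-\frac{K(p,\cdot)}{K(p,p)}\beta(p)
\]
in place of $\alpha$ and $\beta$. Let $\zeta$ be the unitary operator of multiplication by $x$. Then $\rank[\zeta,K^Y]\le2$, and
\[
[\zeta,K^Y(1-\chi_WK^Y)^{-1}]=(1-K^Y\chi_W)^{-1}[\zeta,K^Y](1-\chi_WK^Y)^{-1}.
\]
By (D3), $\rank[\zeta,K_B]\le2$.

By rigidity $K_B$ is a projection onto a finite-dimensional space $V$. The two off-diagonal blocks of the unitary $\zeta$ with respect to $V$ have equal ranks, so $\zeta V$ has dimension at most one modulo $V$. Let $V_0$ be the largest $\zeta$-invariant subspace of $V$. It reduces $\zeta$ and is spanned by the functions $\delta_p$ for $p$ in a finite set $F$ of atoms.

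Let $V_1=V\ominus V_0$ have dimension $k$. If $k\geq1$, the requirements $\zeta\psi,\dots,\zeta^{k-1}\psi\in V_1$ impose successively at most one linear condition each on $\psi\in V_1$. So they have a solution $\psi\neq0$. The vectors $\psi,\dots,\zeta^{k-1}\psi$ are independent, since $V_1$ contains no nonzero invariant subspace. They therefore span $V_1$. Thus the law in $B$ given $\cF^B$ is that of $F$ together with an OPE on $B\setminus F$.

Since $K_n\to K$, a.s. the law in $B=B_l$ is non-deterministic for all large $l$. Fix such an $l$. For $n>l$, condition the law in $B_n$ down to $B$. A non-deterministic OPE has no fixed points, and its intensity is equivalent to its weight. It follows that the set $F_n\cap B$, and the part $S$ of $B\setminus F_n$ where the weight vanishes, are determined by the law in $B$. In particular they do not depend on $n$.

Letting $n\to\infty$, we get $K\chi_S=0$ and $K\delta_p=\delta_p$ for $p\in F_n\cap B$. The first relation gives $\sigma(S)=0$, as $k_\Theta(x,x)>0$. The second would give $\Theta=\Theta(p)$ a.e., so that the process would be deterministic. Hence $F_n\cap B=\emptyset$. The assertion follows for large $B_l$, and by conditioning for every compact set.
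\end{proof}

\begin{lemma}\label{count}
If $\partial\Omega$ is at most countable, every de Branges process on $\Omega$ is rigid.
\end{lemma}

\begin{proof}
We use the criterion of Ghosh and Peres \cite{GP}. It suffices to find bounded functions $f$, compactly supported in $\Omega$ and equal to $1$ on a given compact $B$, for which the variance of $\sum_{x\in X}f(x)$ is arbitrarily small. This variance is $\frac12\|[f,K]\|_2^2$, where
\[
\|[f,K]\|_2^2=\iint|f(x)-f(y)|^2|k_\Theta(x,y)|^2d\sigma(x)d\sigma(y).
\]

For $p\in\partial\Omega$ and $r<1$ let $b_r(x)=(x-rp)/(p-rx)$. The commutator $[b_r,K]$ has the same rank as $[\zeta,K]$, at most $2$, and its norm is at most $2$. Fix a Lipschitz function $h\colon\T\to[0,1]$ equal to $1$ near $1$ and to $0$ near $-1$. The function $h\circ b_r$ equals $1$ near $p$, and its support shrinks to $p$ as $r\to1$. The kernels of $[h\circ b_r,K]$ are bounded in $L^2(\sigma\otimes\sigma)$ and tend to $0$ pointwise, hence weakly. By Mazur's lemma there are convex combinations $\psi_p$ of these functions that vanish on $B$, equal $1$ near $p$, and have $\|[\psi_p,K]\|_2$ as small as we wish.

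Choose them with $\sum_p\|[\psi_p,K]\|_2^2<\varepsilon$. By compactness, the maximum $\psi$ of finitely many $\psi_p$ equals $1$ near $\partial\Omega$. Since $|\psi(x)-\psi(y)|^2\le\sum_p|\psi_p(x)-\psi_p(y)|^2$, the function $f=1-\psi$ on $\Omega$ is as required.
\end{proof}

The necessity of countability is proved in example $4^\circ$ of section 4, which completes the proof of theorem \ref{open}.

To deduce theorem \ref{line}, map $\R$ onto $\Omega=\T\setminus\{1\}$ by the Cayley transform. It changes $(s-t)^2$ by one-body factors only, so it preserves log-gases. The class $\mathcal S(\Omega)$ becomes the class of nonconstant meromorphic inner functions. These are the quotients $E^*/E$, where $E^*(x)=\overline{E(\bar x)}$ and $E$ is an Hermite--Biehler function without real zeroes \cite[Lemma 2.1]{HM}. The kernels $k_\Theta$ and $K_E$ then differ by a factor $\gamma(x)\overline{\gamma(y)}$. By lemma \ref{count} rigidity is automatic, and lemma \ref{conv} gives the pair interaction.

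Finally, by the standard decomposition of Gibbs measures \cite{Dy}, the conditional measures of any process with respect to $\cE$ are a.s. ergodic and have the same laws given $\cE_{B_n}$ as the process itself. This gives the last assertion of theorem \ref{line}.

\section{Proof of Theorem \ref{pair}}

Let $m_B=\dim\ker(1-K_B)$. By (D1), the possible values of $\#_B$ given $\cF^B$ form an interval of integers starting at $m_B$. The densities \eqref{ens} are positive at all tuples of distinct points. Therefore, for $B\subset B'$,
\begin{equation}\label{mB}
m_B=\max\bigl(0,\,m_{B'}-\#_{B'\setminus B}\bigr)\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{forced}
With positive probability $m_{B_n}\ge2$ for all large $n$.
\end{lemma}

\begin{proof}
If the rank of $K$ is finite, then $m_{B_n}=\rank K$ for large $n$. Let it be infinite, so that $X$ is infinite a.s. By \eqref{mB} it suffices to rule out the case in which $m_B=0$ a.s. for every $B$. Assume that this case occurs.

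Put $L=K_B(1-K_B)^{-1}$. Given $\cF^B$, the density $j(T)$ of the configuration $T=\{t_1,\dots,t_k\}$ is proportional to
\[
\det[L(t_i,t_l)]=c_k\prod_{i<l}u(t_i,t_l)\prod_iw(t_i).
\]
Here $c_0=1$, and $c_k>0$ for $k\le\#_B$. For $T=X\cap B$ with $k\geq 2$ points and distinct $s,t\in T$,
\[
\frac{j(T)\,j(T\setminus\{s,t\})}{j(T\setminus\{s\})\,j(T\setminus\{t\})\,u(s,t)}=\frac{c_kc_{k-2}}{c_{k-1}^2}.
\]
The left-hand side does not change when $B$ is enlarged, and the right-hand side is $\cE_B$-measurable. By lemma \ref{erg} this quantity is a constant $\kappa>0$. So a.s. $c_kc_{k-2}=\kappa c_{k-1}^2$ whenever $k\ge2$ and $c_k>0$. Replacing $u$ by $\kappa u$ and $w$ by $c_1w$, we make all nonzero $c_k$ equal to $1$.

Fix a generic $X$, and let $B=B_n$ with $\#_B\ge4$. The real kernel $\ell(s,t)=L(s,t)/\sqrt{w(s)w(t)}$ satisfies a.e.
\begin{equation}\label{minors}
\det[\ell(t_i,t_l)]_{i,l\le k}=\prod_{i<l}u(t_i,t_l),\qquad k\le4.
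\end{equation}
In particular $u=1-\ell^2$. Fix a generic point $o$, and put $y=u(\cdot,o)\le1$. By \eqref{minors}, the kernels
\[
\ell(s,t)-\ell(s,o)\ell(t,o)\qquad\text{and}\qquad\sqrt{y(s)y(t)}\,\ell(s,t)
\]
have the same principal minors of orders $1$, $2$, $3$. The orders $1$ and $2$ show that they differ by a sign $\epsilon(s,t)$, that is,
\begin{equation}\label{sign}
\ell(s,o)\ell(t,o)=\bigl(1-\epsilon(s,t)\sqrt{y(s)y(t)}\bigr)\ell(s,t).
\end{equation}
Let $S$ be the set where $y\,\ell(\cdot,o)\neq0$. By \eqref{sign}, $\ell\ne0$ a.e. on $S^2$. The order $3$ then gives $\epsilon(s,t)\epsilon(t,r)\epsilon(r,s)=1$ a.e. on $S^3$. Fixing a generic $r$, we get $\epsilon(s,t)=\epsilon(s)\epsilon(t)$ on $S^2$. Multiplying \eqref{sign} by $1+\epsilon(s,t)\sqrt{y(s)y(t)}$ we obtain, a.e. on $B^2$,
\[
(1-y(s)y(t))\,\ell(s,t)=\ell(s,o)\ell(t,o)\bigl(1+\epsilon(s)\epsilon(t)\sqrt{y(s)y(t)}\bigr),
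\]
where the values of $\epsilon$ off $S$ play no role. The right-hand side is a positive semidefinite kernel. Thus $yLy\le L$, and $yL^{1/2}=L^{1/2}C_n$ for a contraction $C_n$. Since $L^{1/2}(1+L)^{-1}=(K_n-K_n^2)^{1/2}$, it follows that
\[
(1-K_n)\,y\,K_n=(K_n-K_n^2)^{1/2}\,C_n\,(K_n-K_n^2)^{1/2}.
\]
Now $K_n$ tends strongly to the projection $K$, so $(1-K)yK=0$. As $y$ is real, it commutes with $K$.

This holds for a.e. $o$. So for a.e. $(s,t)$ with $K(s,t)\neq0$ we have $u(s,o)=u(t,o)$ for a.e. $o$. On $B_n$ write $\ell(s,t)=\langle v_s,v_t\rangle$ with unit vectors $v_s$ in a separable Hilbert space. Then $\langle v_s,v_o\rangle^2=\langle v_t,v_o\rangle^2$ for a.e. $o\in B_n$. For a.e. $s$ the vector $v_s$ lies in the essential range of $o\mapsto v_o$. Hence $\langle v_t,v_s\rangle^2=1$, that is, $u(s,t)=0$ and $s=t$.

Thus $K$ vanishes off the diagonal, and $K\delta_p=\delta_p$ for some atom $p$. Then $m_B\ge1$ for $B\ni p$, a contradiction.
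\end{proof}

\textit{The coordinate.} Fix a generic $X$ for which $m_{B_n}\ge2$ for all large $n$. Choose relatively compact Borel sets $T_1\subset T_2\subset\dots$ that exhaust $\Omega$ mod $0$ and contain finitely many atoms each. We take $T_1$ so large that $\chi_{T_1}\mu$ is not supported on two points.

Fix $j$, and take $n$ large. In $B_n$, given $\cF^{B_n}$, the configurations with $m=m_{B_n}$ points have density proportional to $\det[f_i(t_l)]^2$ with real $f_i$. Freeze $m-2$ of the variables at generic distinct points, none of which is an atom lying in $T_j$. If $\mu$ has a non-atomic part, we take the points from that part. Otherwise there is room for them in $B_n\setminus T_j$. Indeed, the vacant atoms form the determinantal process with kernel $1-K$, so there are infinitely many of them.

Comparing with \eqref{ens}, we find $\tilde w>0$ and real $h_1,h_2$ such that a.e. on $T_j^2$
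\[
u(s,t)\,\tilde w(s)\tilde w(t)=\bigl(h_1(s)h_2(t)-h_2(s)h_1(t)\bigr)^2.
\]
This is \eqref{ulog} on $T_j$, with $z_j=(h_1+ih_2)/(h_1-ih_2)$.

Choose distinct generic points $p_0,p_1,p_\infty\in T_1$. Let $x_j\colon T_j\to\R\cup\{\infty\}$ be the M\"obius image of $z_j$ taking the values $0,1,\infty$ at these points. By the invariance of cross-ratios,
\begin{equation}\label{cross}
x_j(s)^2=\frac{u(s,p_0)u(p_1,p_\infty)}{u(s,p_\infty)u(p_1,p_0)},\qquad
(x_j(s)-1)^2=\frac{u(s,p_1)u(p_0,p_\infty)}{u(s,p_\infty)u(p_0,p_1)}.
\end{equation}
So the $x_j$ are restrictions of one function $x$. Let $z$ be its Cayley transform. Then \eqref{ulog} holds on every $T_j$. The factor $a$ is determined by \eqref{ulog} applied to triples of points, so it too is independent of $j$. This proves \eqref{ulog}. By lemmas \ref{erg} and \ref{rig}, $\P_K$ is rigid.

\textit{The conditional kernels.} By a M\"obius change of $x$ we may assume that $x$ is finite a.e. By rigidity $K_n$ is a real projection of finite rank $N$. Its determinantal process is also that of the space $\psi\cdot\{\text{polynomials in $x$ of degree}<N\}$ for some $\psi>0$ on $B_n$. We claim that $\Ran K_n$ equals this space multiplied by a function with values $\pm1$.

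Take a generic $N$-tuple $Y$ of distinct points. Let $g_i$ and $h_i$ be the bases of the two spaces with $g_i(y_l)=h_i(y_l)=\delta_{il}$. Compare the two densities at tuples obtained from $Y$ by replacing one or two points. This gives a.e.
\[
|g_i|=|h_i|,\qquad|g_i(s)g_l(t)-g_l(s)g_i(t)|=|h_i(s)h_l(t)-h_l(s)h_i(t)|.
\]
Off $Y$ the $h_i$ do not vanish. So $g_i=\epsilon_ih_i$ there, with signs satisfying $\epsilon_i(s)\epsilon_l(s)=\epsilon_i(t)\epsilon_l(t)$. Hence $\epsilon_i=\eta_i\epsilon$ with constant signs $\eta_i$ and one function $\epsilon$. Putting $\epsilon(y_i)=\eta_i$, we get $g_i=\eta_i\epsilon h_i$ a.e. on $B_n$, as claimed.

Polynomials in $x$ of degree less than $N$ are $(x+i)^{N-1}$ times such polynomials in $z=(x-i)/(x+i)$. By \eqref{CD}, for large $n$,
\[
K_n(s,t)=e_n(s)\,k_{\Theta_n}(z(s),z(t))\,\overline{e_n(t)},
\]
where $\Theta_n$ is a finite Blaschke product, $\Theta_n(0)=0$ and $\|e_n\|=1$.

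\textit{Passage to the limit.} Fix a generic $X$ and put $f_n=e_n\cdot\Theta_n\circ z$. Then
\[
e_n\otimes e_n-f_n\otimes f_n=K_n-zK_n\bar z\longrightarrow A:=K-zK\bar z
\]
strongly. Along a subsequence $e_n\to e$ and $f_n\to f$ weakly, and $\Theta_n\to\Theta$ locally uniformly in $\D$. Thus $A=e\otimes e-f\otimes f$.

The positivity of the densities \eqref{ens} and the rank conditions show that $X\cap S$ is not deterministic for any set $S$ of positive measure. In particular $K$ does not vanish off the diagonal, so $A\ne0$. Since $K$ is real, the complex conjugate of $A$ is $-\bar zAz$. So $A$ has eigenvalues of both signs, and $e,f$ are linearly independent.

Apply the strong convergence to a vector orthogonal to $f$ but not to $e$, and then to one orthogonal to $e$ but not to $f$. We see that $e_n\to e$ and $f_n\to f$ in norm, and we may assume that they converge a.e. Then $|e|=|f|$, and a.e.
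\begin{equation}\label{disp}
\bigl(1-z(s)\overline{z(t)}\bigr)K(s,t)=e(s)\overline{e(t)}-f(s)\overline{f(t)}.
\end{equation}
By \eqref{disp} the configuration in the set $\{e=0\}$ is deterministic, so this set is null. Put $\Phi=e$ and $\theta=f/e=\lim\Theta_n\circ z$.

The traces $\tr\chi_BK_n\chi_B=\E(\#_B|\cF^{B_n})$ are bounded in $n$. By Fatou's lemma, $C_t=\liminf k_{\Theta_n}(z(t),z(t))$ is finite for a.e. $t$. The Schwarz inequality for $k_{\Theta_n}$ gives in the limit
\[
\frac{|\theta(t)-\Theta(y)|^2}{|z(t)-y|^2}\le C_t\,\frac{1-|\Theta(y)|^2}{1-|y|^2},\qquad y\in\D.
\]
Taking $y=rz(t)$, we see that $\Theta(rz(t))\to\theta(t)$ and that $(1-|\Theta(rz(t))|)/(1-r)$ is bounded as $r\to1$. By \cite[Chapter VI]{Sa}, radial evaluation at $z(t)$ is then a bounded functional on $\cH(\Theta)$, represented by $k_\Theta(\cdot,z(t))$.

For $y\in\D$ the vectors
\[
e_n\,k_{\Theta_n}(z,y)=\frac{e_n-\overline{\Theta_n(y)}f_n}{1-z\bar y}\in\Ran K_n
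\]
converge in norm to $\Phi\,k_\Theta(z,y)$, which therefore lies in $\Ran K$. Their scalar products converge to $k_\Theta(y',y)$. So $F\mapsto\Phi\cdot F\circ z$ is an isometry of $\cH(\Theta)$ into $\Ran K$. The projection $K'$ onto its range has the kernel on the right of \eqref{Kform}. By \eqref{disp}, the projection $K-K'$ vanishes off the diagonal. As $\P_K$ has no fixed points, $K=K'$. Theorem \ref{pair} is proved.

\subsection{Continuous interactions on the line}

\begin{corollary}\label{cont}
Consider the determinantal processes on $\R$ with a real projection kernel of rank at least $2$, with respect to a measure of full support. Such a process has a continuous pair interaction if and only if some homeomorphism of $\R$ onto an open arc of $\T$ carries it to a de Branges process on that arc.
\end{corollary}

\begin{proof}
Full support and the local trace condition give $\rank(1-K)=\infty$. If $u$ is continuous, formulas \eqref{cross} define a continuous map $x\colon\R\to\R\cup\{\infty\}$, infinite at $p_\infty$ only. The identity
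\[
u(s,t)=\mathrm{const}\cdot u(s,p_\infty)u(t,p_\infty)(x(s)-x(t))^2
\]
holds a.e., and by continuity for all $s,t\neq p_\infty$. So $x$ is injective, and $z$ is a homeomorphism onto an open arc. The image of the process is a non-deterministic ergodic log-gas, and theorem \ref{open} applies. The converse follows from lemmas \ref{count} and \ref{conv}, since an arc has at most two boundary points.
\end{proof}

\section{Examples}

$1^\circ$. (many-body interaction). The span of $e^{-x^2}$, $xe^{-x^2}$, $x^3e^{-x^2}$ in $L^2(\R)$ gives a three-point process with density proportional to
\[
(t_1+t_2+t_3)^2\prod_{i<j}(t_i-t_j)^2\prod_ie^{-2t_i^2}.
\]
It is quasi-invariant, and its kernel is a real projection. The first factor is not a product of functions of two variables. So the process has no pair interaction, and quasi-invariance alone does not give the conclusion of theorem \ref{pair}.

$2^\circ$. (complex kernels). The Ginibre process has a projection kernel and the pair interaction $|s-t|^2$ on $\mathbb C$ \cite{BQ}. Formula \eqref{ulog} fails, since four generic points of the plane do not satisfy Ptolemy's equality.

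$3^\circ$. (contractions). On $[1,2]$ let $L(s,t)=1/(s+t)$ and $K=L(1+L)^{-1}$. By Cauchy's determinant formula, $\P_K$ has the pair interaction $(s-t)^2/(s+t)^2$. Since $K$ has infinitely many eigenvalues in $(0,1)$, the first part of the proof of lemma \ref{rig} shows that \eqref{ulog} fails.

$4^\circ$. (uncountable boundary). Let $\Omega\subset\T$ be open, with $\partial\Omega$ uncountable, and let $C\subset\partial\Omega$ be a nonempty perfect set. We construct a de Branges process on $\Omega$ that is not rigid. Distances between laws are taken in total variation.

Take an OPE on a finite set $T$ with positive weights. Replace a site $s$ by $r$ distinct nearby sites of weight $\nu(s)/r$ each. As they approach $s$, the new OPE approaches the law obtained from the old one by sending the particle at $s$, if any, to one of the $r$ sites uniformly at random. We call this \textit{splitting a particle}. The vacant sites of an OPE also form an OPE, with the weight $\nu(t)^{-1}\prod_{t'\ne t}|t-t'|^{-2}$ \cite{Bo}. So in the same way we can \textit{split a vacancy}: if $s$ is vacant, one uniformly chosen new site is vacant, and otherwise all of them are occupied.

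We build OPEs $\P_n$ on finite sets $V_n\cup S_n$ with $V_n\subset\Omega$ and $S_n\subset C$. The law $\P_0$ is that of one particle placed uniformly on $\{p,s_0\}$, where $p\in\Omega$ and $s_0\in C$. To obtain $\P_{n+1}$, replace each $s\in S_n$ by three points of $C$ by splitting a vacancy. Then replace each of these three points by itself and a new point of $\Omega$, by splitting a particle. We take the new points within $2^{-n}$ of $C$, and so close to the old ones that the step differs from the ideal random splitting by at most $\varepsilon_n=10^{-n-1}$.

The set $V=\bigcup V_n$ has no accumulation points in $\Omega$, and the restrictions of $\P_n$ to $\Omega$ converge to a process $\P$ on $V$. It lies within $1/9$ of the process $\tilde\P$ produced by ideal splittings. Under $\tilde\P$ each site of $V$ is occupied with probability at most $1/2$, so $\P$ has no fixed points.

\textit{The process $\P$ is not rigid.} In the ideal model let $\pi_0^n$ and $\pi_1^n$ be the laws of $X\cap V_n\setminus\{p\}$ given that $s_0$ was vacant or occupied, respectively. Let $q_n$ be the variance of $d\pi_0^n/d\pi_1^n$ under $\pi_1^n$, so that $q_0=0$. Splitting a particle in two multiplies this likelihood ratio by twice the indicator that the new site of $\Omega$ is vacant. That doubles its second moment. Splitting a vacancy in three replaces the ratio by the average of three independent copies. Hence $q_{n+1}=(1+2q_n)/3$, so $q_n\le1$, and the distance between $\pi_0^n$ and $\pi_1^n$ is at most $1/2$.

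The site $p$ is occupied exactly when $s_0$ was vacant. So every function of $X\setminus\{p\}$ differs from $\#_{\{p\}}$ with $\tilde\P$-probability at least $1/4$, and with $\P$-probability at least $1/4-1/9$. In particular $\P$ is neither rigid nor deterministic.

\textit{The process $\P$ is a de Branges process.} By proposition \ref{lim}, $\P=\P_K$, and it remains to check that $K$ is a projection. Fix $v\in V$, and for large $n$ let $c_n$ be the covariance of $\#_{\{v\}}$ and $\#_{S_n}$ under $\P_n$. After an ideal step the conditional mean of $\#_{S_{n+1}}$ is $|S_n|+\#_{S_n}/2$. Since $|S_n|=3^n$, we get $c_{n+1}=c_n/2+O(3^n\varepsilon_n)$, and so $c_n\to0$. Under $\P_n$ the total number of particles is constant. Therefore, under $\P$,
\[
\Cov(\#_{\{v\}},\#_{V_n})=-c_n+O\Bigl(3^n\sum_{j\ge n}\varepsilon_j\Bigr)\longrightarrow0.
\]
The left-hand side tends to the diagonal entry of $K-K^2$ at $v$ in the orthonormal basis indexed by $V$. A nonnegative operator with zero diagonal vanishes, so $K=K^2$.

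\end{document}
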